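\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\def\s{\underline{s}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\HH{\mathcal H}
\def\re{\operatorname{Re}}
\def\diam{\operatorname{diam}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\begin{document}
\title{Partitions of Euclidean space into analytic hairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $\R^d$, $d\geq 2$, is a union of pairwise disjoint curves, each the graph of an entire map over a closed half-line, such that only a set of Hausdorff dimension~$1$ is left when the endpoints are removed. If analyticity is weakened to infinite differentiability at the endpoints, then this set can have packing dimension~$1$ and zero Hausdorff measure for any prescribed gauge function $h$ with $\liminf_{r\to0}h(r)/r=0$. The condition on $h$ is best possible, and the two results cannot be combined.
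\end{abstract}

\section{Introduction and statement of results}\label{intro}

The Julia set $J(f)$ of a transcendental entire function $f$, that is, the set where its iterates fail to be normal, is often made up of curves. The image of a continuous injection $\gamma:[0,\infty)\to\R^d$ with $\gamma(t)\to\infty$ as $t\to\infty$ is called a {\em hair}, and $\gamma(0)$ is its {\em endpoint}. For a family $\F$ of hairs, let $\F^*$ be the set obtained by deleting from each hair its endpoint and taking the union. We write $\dim$ for Hausdorff dimension and $\dim_P$ for packing dimension. A {\em gauge function} is a positive, continuous, increasing function $h$, defined for small $r>0$, with $h(r)\to0$ as $r\to0$, and $\HH^h$ is the associated Hausdorff measure; see~\cite{F}.

The first assertion below is due to Devaney and Krych~\cite{DK}, the second to McMullen~\cite{Mc} and the third to Karpi\'nska~\cite{K}.

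\begin{thma}
For $0<\lambda<1/e$, the set $J(\lambda e^z)$ is the union of a family $\F_\lambda$ of pairwise disjoint hairs. It has Hausdorff dimension~$2$. However, $\dim\F_\lambda^*=1$.
\end{thma}

Bergweiler and Wang~\cite[Theorems~1.1 and~1.2]{BW} measured $\F_\lambda^*$ on a finer scale. Their results include the following.

\begin{thmb}
We have $\HH^h(\F^*_\lambda)=0$ for $h(r)=r/(\log(1/r))^s$ with $s>1$, while $\HH^h(\F^*_\lambda)=\infty$ for $h(r)=r/\log\log(1/r)$.
\end{thmb}

Viana~\cite{V} proved that these hairs are of class $C^\infty$ away from their endpoints. Bergweiler~\cite{B} carried Theorem~A over to Zorich maps. Comd\"uhr~\cite{C} showed that, for sufficiently regular Zorich maps, the hairs are of class $C^1$, again away from the endpoints.

The hairs may even fill the whole space. This was discovered by Schleicher~\cite{S} for $d=2$, by iterating trigonometric functions. Bergweiler and Eremenko~\cite[Theorem~1]{BE} obtained it in every dimension, by iterating a quasiregular map.

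\begin{thmc}
For $d\geq2$ there is a family $\F$ of hairs covering $\R^d$ such that distinct hairs can meet only in a common endpoint, and $\dim\F^*=1$.
\end{thmc}

In both constructions some hairs do share their endpoints. We show that this can be avoided. At the same time the hairs can be made smooth up to their endpoints, and $\F^*$ can be made much smaller.

We write the points of $\R^d$ as $(x,t)$ with $x\in\R^{d-1}$ and $t\in\R$. The {\em graph} of a continuous map $G:[t_0,\infty)\to\R^{d-1}$ is the hair $\{(G(t),t):t\geq t_0\}$. Let $N(X,r)$ be the least number of sets of diameter at most $r$ that cover~$X$.

\begin{theorem}\label{thm1}
Let $d\geq2$ and let $\psi:(0,1)\to(0,\infty)$ satisfy $\psi(r)\to\infty$ as $r\to0$. Then $\R^d$ is the union of a family $\F$ of hairs such that
\begin{itemize}
\item the hairs are pairwise disjoint;
\item each hair is the graph of a map which is of class $C^\infty$ on $[t_0,\infty)$ and real analytic on $(t_0,\infty)$;
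\item $\F^*$ is a countable union of sets $X$, each of which satisfies $N(X,r)\leq\psi(r)/r$ for all sufficiently small~$r$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $h$ be a gauge function with $\liminf_{r\to0}h(r)/r=0$. Then $\F$ can be chosen so that $\HH^h(\F^*)=0$ and $\dim_P\F^*=1$.
\end{corollary}

To see this, take $r_n\downarrow0$ with $h(r_n)\leq r_n/n^2$, and choose $\psi$ with $\psi(r_n)\leq n$ and $\psi(r)\leq\log(1/r)$. Then each $X$ has upper box dimension at most~$1$, and $N(X,r_n)h(r_n)\to0$.

If we ask only for the Hausdorff dimension of Theorem~C, then even the singularities at the endpoints can be removed.

\begin{theorem}\label{thm2}
Let $d\geq2$. Then $\R^d$ is the union of a family $\F$ of hairs such that
\begin{itemize}
\item the hairs are pairwise disjoint;
\item each hair is the graph of a map whose coordinates are restrictions of entire functions;
\item $\dim\F^*=1$.
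\end{itemize}
\end{theorem}

Our last theorem shows that the condition on $h$ in the corollary is necessary, that the hairs in Theorem~\ref{thm1} cannot in general be analytic at their endpoints, and that Theorem~\ref{thm2} fails for polynomials.

\begin{theorem}\label{thm3}
Let $\F$ be a family of hairs covering $\R^d$, $d\geq2$, such that distinct hairs can meet only in a common endpoint.
\begin{itemize}
\item[\rm(i)] If $\liminf_{r\to0}h(r)/r>0$, then $\F^*$ is not of $\sigma$-finite $\HH^h$-measure.
\item[\rm(ii)] Suppose that each hair is the graph of a map on some $[t_0,\infty)$ which extends holomorphically to a neighborhood of~$t_0$. Then $\HH^h(\F^*)=\infty$ for $h(r)=r\exp(-(\log(1/r))^{1/3})$. If $d=2$, then also $\dim_P\F^*=2$.
\item[\rm(iii)] If each hair is the graph of a polynomial map, then $\dim\F^*>1$.
\end{itemize}
\end{theorem}

As in~\cite{DK,S,BE}, a hair will be the set of points with a given itinerary. We also use Karpi\'nska's principle that the orbit of a point which is not an endpoint has to visit thin regions. In place of an entire or quasiregular map, however, we use a sequence of piecewise expanding maps of the strip $Q:=(0,1]\times\R$. They are modeled on the $\beta$-transformation; see Section~\ref{remarks}.

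Let $a_{k,j}$, for $k\geq1$ and $j\in\Z$, be entire functions which are positive on~$\R$, and put $w_{k,j}:=a_{k,j+1}-a_{k,j}$. We assume:
\begin{itemize}
\item[(a)] for fixed $k$ and $t\in\R$, the numbers $a_{k,j}(t)$ increase strictly with~$j$, with limit $0$ as $j\to-\infty$ and limit $\infty$ as $j\to\infty$;
\item[(b)] the set $\{t\in\R:a_{k,j}(t)\leq1\}$ has the form $[\tau_{k,j},\infty)$ with $\tau_{k,j}\in\R$, and $w_{k,j}\leq\frac12$ on this set.
\end{itemize}
By (a), for each $k$ the sets
$$T_k(j):=\{(x,t)\in Q: a_{k,j}(t)<x\leq a_{k,j+1}(t)\},\quad j\in\Z,$$
form a partition of~$Q$. We define $f_k:Q\to Q$ by
$$f_k(x,t):=\left(\frac{x-a_{k,j}(t)}{w_{k,j}(t)},\,t\right),\quad (x,t)\in T_k(j).$$
For a sequence $\s=(s_k)_{k\geq1}$ of integers, let
$$H(\s):=\{y\in Q:(f_{k-1}\circ\dots\circ f_1)(y)\in T_k(s_k)\text{ for all }k\geq1\},$$
the empty composition being the identity. Let $\Sigma$ consist of those $\s$ for which $H(\s)\neq\emptyset$. Every point of $Q$ lies in exactly one $H(\s)$.

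If $\tau(\s):=\sup_k\tau_{k,s_k}$ is finite, then by (b) the series
\begin{equation}\label{series}
g_{\s,k}:=\sum_{l=k}^\infty a_{l,s_l}\prod_{i=k}^{l-1}w_{i,s_i}
\end{equation}
converges uniformly on $[\tau(\s),\infty)$. We put $g_{\s}:=g_{\s,1}$. The system $(a_{k,j})$ is called {\em admissible} if it satisfies (a), (b) and
\begin{itemize}
\item[(c)] if $\tau(\s)\leq t<t'$ and $g_{\s,k}(t)\leq1$, then $g_{\s,k}(t')\leq1$.
\end{itemize}

\begin{proposition}\label{prop1}
For an admissible system and $\s\in\Sigma$ there is a real number $t(\s)\geq\tau(\s)$ such that $H(\s)$ is the graph of $g_{\s}$ over $[t(\s),\infty)$. On this half-line, $0<g_{\s,k}\leq1$ for all~$k$.
\end{proposition}

Now let $\nu\in\Z^{d-1}$ and $\s^1,\dots,\s^{d-1}\in\Sigma$. By Proposition~\ref{prop1}, the set
$$\{(x,t)\in\R^d:(x_i-\nu_i,t)\in H(\s^i)\text{ for }1\leq i\leq d-1\}$$
is the graph of $\nu+(g_{\s^1},\dots,g_{\s^{d-1}})$ over $[\max_i t(\s^i),\infty)$. Every point of $\R^d$ lies in exactly one such set. Thus an admissible system determines a partition $\F$ of $\R^d$ into hairs.

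\begin{proposition}\label{prop2}
Given $d$ and $\psi$ as in Theorem~\ref{thm1}, there is an admissible system such that each $g_{\s}$, $\s\in\Sigma$, is of class $C^\infty$ on $[t(\s),\infty)$ and extends holomorphically to $\{z:\re z>t(\s)\}$, and such that $\F^*$ has the covering property stated in that theorem.
\end{proposition}

\begin{proposition}\label{prop3}
There is an admissible system such that each $g_{\s}$, $\s\in\Sigma$, extends to an entire function, and $\dim\F^*=1$ for every $d\geq2$.
\end{proposition}

Together, these propositions give Theorems~\ref{thm1} and~\ref{thm2}. They are proved in Section~\ref{proofs}, and Theorem~\ref{thm3} is proved in Section~\ref{lower}.

\section{Preliminaries}

When a sequence $\s$ with $\tau(\s)<\infty$ is fixed, we write $a_k$, $w_k$ and $g_k$ for $a_{k,s_k}$, $w_{k,s_k}$ and $g_{\s,k}$. By (b) and~\eqref{series},
\begin{equation}\label{rec}
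g_k=a_k+w_kg_{k+1}\quad\text{and}\quad 0<g_k\leq2\quad\text{on }[\tau(\s),\infty).
\end{equation}

Both upper bounds for the size of $\F^*$ come from the next lemma. It relies on Proposition~\ref{prop1}, whose proof needs only~\eqref{rec}. For an admissible system, a compact interval $I$ of length at most~$1$ and $\theta<\min I$, put
$$X(\theta,I):=\left\{(g_{\s^1}(t),\dots,g_{\s^{d-1}}(t),t):t\in I,\ \s^i\in\Sigma,\ t(\s^i)\leq\theta\right\}.$$
This is a subset of $\F^*$.

\begin{lemma}\label{cover}
Suppose that $|g_{\s}'|\leq K$ on $[t(\s),\infty)$ for all $\s\in\Sigma$. Let $0<r<1$ and $k\geq1$ be such that
\begin{equation}\label{thin}
\max_I a_{k,j+1}\leq r\quad\text{whenever }\tau_{k,j}\leq\theta.
\end{equation}
For $1\leq i<k$, let $n_i$ be the number of $j\in\Z$ with $\tau_{i,j}\leq\theta$ and $\max_Ia_{i,j+1}>r$. Then
$$N(X(\theta,I),r)\leq\frac Cr\prod_{i=1}^{k-1}(1+n_i)^{d-1},$$
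where $C$ depends only on $K$ and~$d$.
\end{lemma}

\begin{proof}
Let $\s\in\Sigma$ with $t(\s)\leq\theta$. Then $\tau_{i,s_i}\leq\theta$ for all~$i$. By~\eqref{thin} there is a least $l\leq k$ with $\max_Ia_{l,s_l+1}\leq r$. We attach to $\s$ the word $(s_1,\dots,s_{l-1})$, which may be empty. The number of words that occur is at most
$$\sum_{l=1}^k\prod_{i=1}^{l-1}n_i\leq W:=\prod_{i=1}^{k-1}(1+n_i).$$
On $I$ we have
$$g_{\s}=\sum_{p=1}^{l-1}a_p\prod_{i=1}^{p-1}w_i+g_l\prod_{i=1}^{l-1}w_i,$$
and $0<g_l\leq a_l+w_l=a_{l,s_l+1}\leq r$ because $g_{l+1}\leq1$. So functions with the same word differ by at most $r$ on~$I$. Choosing one function for each word, we obtain at most $W^{d-1}$ graphs over $I$, with $K$-Lipschitz coordinates, whose $\sqrt d\,r$-neighborhoods cover $X(\theta,I)$. Each neighborhood is covered by at most $C/r$ sets of diameter at most~$r$.
\end{proof}

The other two lemmas are needed only for Theorem~\ref{thm3}. We recall the minimum modulus theorem~\cite[Chapter~I, Theorem~11]{L}. If $f$ is holomorphic and $|f|\leq M$ for $|z|\leq2eR$, if $f(0)=1$ and if $0<\eta\leq1$, then
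$$\log|f(z)|\geq-\left(2+\log\frac{3e}{2\eta}\right)\log M$$
for $|z|\leq R$, outside disks whose radii have sum at most $4\eta R$. We apply this with $R=2$ to $\phi(t_*+z)/\phi(t_*)$, where $t_*$ is a maximum point of $|\phi|$ on $[-1,1]$, and obtain the following.

\begin{lemma}\label{cartan}
Let $\phi$ be holomorphic with $|\phi|\leq M$ for $|z|<12$. Let $\Delta_0:=\max_{[-1,1]}|\phi|>0$ and $0<\eta\leq1$. Then
$$|\phi(t)|\geq\Delta_0\left(\Delta_0/M\right)^{4+\log(1/\eta)}$$
for all $t\in[0,1]$ outside a set of measure at most $16\eta$.
\end{lemma}

\begin{lemma}\label{count}
Let $G_1,\dots,G_p:[0,1]\to\R^{d-1}$ be continuous, and let $P_1,\dots,P_p\subset[0,1]$ be measurable sets of measure at least~$\ell$. Suppose that $\|G_i(t)-G_j(t)\|_\infty>r$ for $t\in P_i$ and $j\neq i$. Then at least $p\ell/r$ sets of diameter at most $r$ are needed to cover $\bigcup_i\{(G_i(t),t):t\in P_i\}$.
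\end{lemma}

\begin{proof}
We may take the covering sets $U$ to be closed. For each $U$, the sets $\{t\in P_i:(G_i(t),t)\in U\}$, $1\leq i\leq p$, are pairwise disjoint and lie in an interval of length~$r$. Now sum their measures over $i$ and~$U$.
\end{proof}

\section{Proof of the Propositions}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $(x,t)\in H(\s)$ and write $(x_k,t)=(f_{k-1}\circ\dots\circ f_1)(x,t)$. Then $a_{k,s_k}(t)<x_k\leq1$ for all~$k$, so that $\tau(\s)\leq t$. Moreover, $x_k=a_k(t)+w_k(t)x_{k+1}$. Comparison with~\eqref{rec} gives
$$|x_k-g_k(t)|\leq2^{-n}|x_{k+n}-g_{k+n}(t)|\leq2^{1-n}$$
for all $n$, and thus $x_k=g_k(t)$. Hence $x=g_{\s}(t)$, and $t$ belongs to
$$J:=\{t\geq\tau(\s):g_k(t)\leq1\text{ for all }k\}.$$

Conversely, let $t\in J$. Since $0<g_{k+1}(t)\leq1$, it follows from~\eqref{rec} that $(g_k(t),t)\in T_k(s_k)$ and that $f_k$ maps this point to $(g_{k+1}(t),t)$. Thus $(g_{\s}(t),t)\in H(\s)$.

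So $H(\s)$ is the graph of $g_{\s}$ over~$J$. The set $J$ is non-empty, closed and bounded below. By (c) it is a half-line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
We choose $1\leq\mu_0<\mu_1<\dots$ tending to $\infty$ such that
\begin{equation}\label{mu}
\psi(r)\geq k^{2kd}\quad\text{for }0<r<e^{-\mu_{k-1}},\ k\geq1.
\end{equation}
The entire function $\Phi(z):=1-\exp(-e^{-z})$ decreases from $1$ to $0$ along~$\R$. It satisfies $\Phi(0)>\frac12$, and $|\Phi(z)|\leq2e^{-\re z}$ for $\re z\geq0$. Let $\chi\in C^\infty(\R)$ be non-negative, with support in $[0,1]$ and integral~$1$. We define
$$w_{k,j}(z):=\frac12\int_0^1\chi(u)\,\Phi\!\left(\mu_{k+|j|}(kz-j-u)\right)du,\qquad a_{k,j}:=\sum_{p<j}w_{k,p}.$$
The point of the convolution is that the derivatives on $\R$ have bounds independent of the numbers~$\mu_n$.

The functions $w_{k,j}$ are entire, and
\begin{equation}\label{wdecay}
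|w_{k,j}(z)|\leq\exp\left(-\mu_{k+|j|}(k\re z-j-1)\right)\quad\text{if }k\re z\geq j+1.
\end{equation}
Thus the series for $a_{k,j}$ converges locally uniformly in~$\C$. We have $\mu(2+n)\geq\mu+1+n$ for $\mu\geq1$ and $n\geq0$, and $\sum_{n\geq0}e^{-1-n}<1$. So~\eqref{wdecay} also yields
\begin{equation}\label{adecay}
\sum_{p\leq j}|w_{k,p}(z)|\leq\exp\Big(-\min_{p\leq j}\mu_{k+|p|}\Big)\leq e^{-\mu_k}\quad\text{if }k\re z\geq j+3.
\end{equation}

On $\R$, each $w_{k,j}$ is strictly decreasing with values in $(0,\frac12)$, and $w_{k,j}(t)>\frac14$ if $kt\leq j$. This gives (a). It also shows that $a_{k,j}$ is strictly decreasing and that $a_{k,j}(t)>1$ if $kt\leq j-4$. By~\eqref{wdecay}, $a_{k,j}(t)\to0$ as $t\to\infty$. Thus (b) holds, with
\begin{equation}\label{tau}
j<k\tau_{k,j}+4.
\end{equation}
All terms of~\eqref{series} are products of positive decreasing functions, so (c) holds as well.

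Next we prove the smoothness of $g_{\s}$. For real $t$ we can let the derivatives of the convolution fall on~$\chi$. This gives
$$\left|w_{k,j}^{(m)}(t)\right|=\frac{k^m}2\left|\int_0^1\chi^{(m)}(u)\,\Phi\!\left(\mu_{k+|j|}(kt-j-u)\right)du\right|\leq k^m\|\chi^{(m)}\|_\infty\, e^{j+1-kt}.$$
Here we used the exponential bound for $\Phi$ if $kt\geq j+1$, and $0<\Phi<1$ otherwise. Summing and using~\eqref{tau}, we find constants $C_m$, depending only on $m$ and~$\chi$, such that
$$\left|a_{k,j}^{(m)}(t)\right|+\left|w_{k,j}^{(m)}(t)\right|\leq C_mk^m\quad\text{for }t\geq\tau_{k,j}.$$
Let $\s\in\Sigma$. The $m$-th derivative of $a_lw_1\cdots w_{l-1}$ is a sum of $l^m$ products. On $[t(\s),\infty)$, the differentiated factors of such a product contribute $O(l^m)$. The other factors are at most~$1$, and at least $l-1-m$ of them are at most~$\frac12$. The derivative is therefore $O(l^{2m}2^{-l})$, with a constant depending only on $m$ and~$\chi$. Hence $g_{\s}$ is of class $C^\infty$ on $[t(\s),\infty)$, and each derivative is bounded independently of~$\s$.

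If $\delta>0$, $\re z\geq t(\s)+\delta$ and $k\geq7/\delta$, then $k\re z\geq s_k+3$ by~\eqref{tau}. So $|a_k(z)|\leq\frac12$ and $|w_k(z)|\leq\frac12$ by~\eqref{adecay}. It follows that the series for $g_{\s}$ converges locally uniformly for $\re z>t(\s)$.

It remains to cover $\F^*$. This set is the union of the translates by $\Z^{d-1}\times\{0\}$ of those $X(\theta,I)$ for which $\theta$ and the endpoints of $I$ are rational. We fix $\theta$ and $I$, and take $R\in\N$ with $\{\theta\}\cup I\subset[-R,R]$. For small $r$ we define $k$ by
$$e^{-\mu_k}\leq r<e^{-\mu_{k-1}}.$$
Then $k\to\infty$ as $r\to0$, so we may assume that $k(\min I-\theta)\geq7$. If $\tau_{k,j}\leq\theta$ and $t\in I$, then $kt\geq j+3$ by~\eqref{tau}. Thus~\eqref{thin} follows from~\eqref{adecay}.

Let $1\leq i<k$. If $\tau_{i,j}\leq\theta$, then $j<kR+4$ by~\eqref{tau}. If $j\leq-kR-3$, then $it\geq j+3$ for $t\in I$, and $i+|p|\geq k$ for all $p\leq j$. In this case~\eqref{adecay} gives $a_{i,j+1}\leq e^{-\mu_k}\leq r$ on~$I$. Hence $n_i\leq2kR+6$. For small~$r$, Lemma~\ref{cover} and~\eqref{mu} now yield
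\[
N(X(\theta,I),r)\leq\frac Cr(2kR+7)^{k(d-1)}\leq\frac{k^{2kd}}r\leq\frac{\psi(r)}r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
In the preceding proof, hairs which have been pressed together stay together. Now the $k$-th step will press them together only over a short interval~$I_k$. This suffices for the Hausdorff dimension, provided that every real number lies in infinitely many~$I_k$.

For each integer $L\geq2$ we cover $[-L,L]$ by finitely many closed intervals of length $2e^{-L^4}/L$ with centers in $[-L,L]$. We list all these intervals, in order of increasing~$L$, as $I_1,I_2,\dots$. Let $c_k$ be the center of $I_k$ and $L_k$ the corresponding value of~$L$. Then $2\leq L_k\leq k+1$ and $L_k\to\infty$, and every real number does lie in infinitely many~$I_k$. Put
$$\kappa_k:=e^{-L_k^4},\quad m_k:=2^{k+1},\quad q_k:=\exp\left(-m_{k+1}L_{k+1}^3\right),\quad M_k:=\frac{2m_kL_k}{\kappa_k}.$$
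Note that $m_k$ is even and $m_k\geq2L_k\geq4$. With $m=m_{k+1}$ and $L=L_{k+1}$ we thus have
\begin{equation}\label{qM}
q_k\leq q_kM_k\leq q_kM_{k+1}=2mL\,e^{L^4-mL^3}\leq2mL\,e^{-2mL}\leq\frac1{100}.
\end{equation}

From now on $L,\kappa,m,q,M$ without index stand for $L_k,\kappa_k,m_k,q_k,M_k$. We define
$$a_{k,j}(z):=e^{-mu}\left(Au^m+B\kappa^m\right),$$
where
$$u:=L(z-c_k),\quad B:=(1+q)^j,\quad A:=\min\{1,B\}.$$
The interval $I_k$ corresponds to $-\kappa\leq u\leq\kappa$. We have
$$w_{k,j}(z)=e^{-mu}\left(A^*u^m+qB\kappa^m\right)\quad\text{with }0\leq A^*\leq qA.$$
Thus $0<w_{k,j}\leq q\,a_{k,j}$ on~$\R$, and (a) holds.

The quantity $u^{m-1}e^{-mu}$ is negative for $u<0$, and at most $(ue^{-u})^{m-1}\leq\frac14$ for $u\geq0$. Hence
\begin{equation}\label{aprime}
a_{k,j}'=mL\left(Au^{m-1}e^{-mu}-a_{k,j}\right)\leq mL\left(\tfrac14-a_{k,j}\right)\quad\text{on }\R.
\end{equation}
So $a_{k,j}'<0$ wherever $a_{k,j}=1$. Since $a_{k,j}$ tends to $\infty$ at $-\infty$ and to $0$ at $+\infty$, we obtain (b). From $\kappa|u|^{m-1}\leq u^m+\kappa^m$ and $A\leq B$ we get $A|u|^{m-1}e^{-mu}\leq a_{k,j}/\kappa$ on~$\R$. We insert this in the formula for $a_{k,j}'$ and in $w_{k,j}'=mL(A^*u^{m-1}e^{-mu}-w_{k,j})$, and find that
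\begin{equation}\label{derivs}
|a_{k,j}'|\leq M_k,\quad |w_{k,j}'|\leq q_kM_k,\quad w_{k,j}\leq q_k\quad\text{on }[\tau_{k,j},\infty).
\end{equation}

We now fix $\s$ with $\tau(\s)<\infty$ and show that the $g_k$ are entire. Let $R>|\tau(\s)|$, and let $k$ be so large that $L_k\geq R$. Then $|u|\leq2L^2$ for $|z|\leq R$. Since $a_k(\tau(\s))\leq1$, we have $B\kappa^m\leq e^{2mL^2}$ for $j=s_k$. Also, $|u|^m\leq e^{m|u|}\leq e^{2mL^2}$. Thus
$$|a_k(z)|\leq E_k:=\exp\left(5m_kL_k^2\right)\quad\text{and}\quad|w_k(z)|\leq q_kE_k\quad\text{for }|z|\leq R.$$
For such $k$, the $l$-th term of~\eqref{series} is bounded on this disk by $E_l\prod_{i=k}^{l-1}q_iE_i$. The ratio of consecutive bounds is
$$q_lE_{l+1}=\exp\left(m_{l+1}L_{l+1}^2(5-L_{l+1})\right),$$
which tends to~$0$. So~\eqref{series} converges uniformly for $|z|\leq R$ if $k$ is large, and hence for every~$k$. As $R$ is arbitrary, all $g_k$ are entire.

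Next we verify (c), working on $[\tau(\s),\infty)$. For fixed $n$ and $k\leq n$, let $p_k$ be the sum of the terms with $l\leq n$ in~\eqref{series}, and let $p_{n+1}:=0$. Then $p_k=a_k+w_kp_{k+1}$ and $0\leq p_k\leq2$. If $|p_{k+1}'|\leq2M_{k+1}$, then~\eqref{derivs} and~\eqref{qM} give
$$|p_k'|\leq M_k+2q_kM_k+2q_kM_{k+1}\leq2M_k.$$
By downward induction this holds for all $k\leq n$. Letting $n\to\infty$, we obtain
\begin{equation}\label{gprime}
|g_k'|\leq2M_k\quad\text{on }[\tau(\s),\infty).
\end{equation}
Suppose that $t\geq\tau(\s)$ and $g_k(t)=1$. Then $a_k(t)\geq1-2q_k\geq\frac34$ by~\eqref{rec}, so $a_k'(t)\leq-mL/2\leq-4$ by~\eqref{aprime}. Therefore, at the point~$t$,
$$g_k'=a_k'+w_k'g_{k+1}+w_kg_{k+1}'\leq-4+2q_kM_k+2q_kM_{k+1}<0.$$
Thus $g_k$ cannot pass from values at most $1$ to values greater than~$1$. This proves (c), and the system is admissible. By~\eqref{gprime}, Lemma~\ref{cover} is available with $K=2M_1$.

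Finally we estimate the dimension. Put
$$\theta_k:=c_k-\frac1{L_k},\quad X_k:=X(\theta_k,I_k),\quad r_k:=\kappa^m=e^{-mL^4}.$$
If $t\in I_k$, then $\theta_k\geq t-2/L_k$. Hence every point of $\F^*\cap((0,1]^{d-1}\times\R)$ lies in infinitely many~$X_k$.

The point $\theta_k$ corresponds to $u=-1$. If $\tau_{k,j}\leq\theta_k$, we thus have $e^mA\leq a_{k,j}(\theta_k)\leq1$, so that $B=A\leq e^{-m}$. It follows that
$$a_{k,j+1}\leq2a_{k,j}\leq4e^{m\kappa-m}\kappa^m\leq r_k\quad\text{on }I_k.$$
This is~\eqref{thin}.

Now let $1\leq i<k$, and let $j$ be one of the integers counted by~$n_i$. For $t\in I_k\cup\{\theta_k\}$ we have $|L_i(t-c_i)|\leq L(2L+1)\leq3L^2$. So $a_{i,j}(\theta_k)\leq1$ implies that
$$(1+q_i)^j\leq\kappa_i^{-m_i}e^{3mL^2}\leq e^{2mL^4}.$$
On the other hand, for some $t\in I_k$ we have
$$e^{-mL^4}<a_{i,j+1}(t)\leq2a_{i,j}(t)\leq4(1+q_i)^je^{6mL^2}\leq(1+q_i)^je^{2mL^4}.$$
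Thus $-3mL^4\leq j\log(1+q_i)\leq2mL^4$. Since $\log(1+q_i)\geq q_i/2$, we conclude that $1+n_i\leq11mL^4/q_i$. Recalling that $m=2^{k+1}$ and $L\leq k+1$, and that $L\to\infty$, we obtain
$$\sum_{i=1}^{k-1}\log(1+n_i)\leq k\log(11mL^4)+2mL^3=o(mL^4)=o\left(\log\frac1{r_k}\right)$$
as $k\to\infty$.

Given $\varepsilon>0$, Lemma~\ref{cover} therefore yields $N(X_k,r_k)\leq r_k^{-1-\varepsilon}$ for large~$k$. Thus $\sum_kN(X_k,r_k)\,r_k^{1+2\varepsilon}<\infty$, and the set of points lying in infinitely many $X_k$ has Hausdorff dimension at most $1+2\varepsilon$. Countably many translates of this set cover $\F^*$, so $\dim\F^*\leq1$. Equality holds because $\F^*$ contains arcs.
\end{proof}

\section{Lower bounds}\label{lower}

\begin{proof}[Proof of Theorem~\ref{thm3}]
A hair in $\R^d$, $d\geq2$, is closed and has empty interior. By Baire's theorem, $\F$ is uncountable. With $h$ as in (i), the hairs without their endpoints are pairwise disjoint Borel sets of positive $\HH^h$-measure. A set of finite measure meets only countably many of them in positive measure. This proves (i).

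For (ii) and (iii) we may assume that $\F^*$ has Lebesgue measure zero, since otherwise the conclusions are clear. Then almost every point is an endpoint. For $\G\subset\F$, let $v(\G)$ be the outer Lebesgue measure of the set of endpoints of the hairs in~$\G$. We identify a hair with the map $G$ of which it is the graph.

Fix $R\geq12$. For each $G\in\F$ there are rational numbers $c$, $\delta>0$ and $K>0$ such that $c-\delta\leq t_0<c$ and $G$ extends holomorphically to $|z-c|<R\delta$, with $\|G\|_\infty\leq K$ there. There are only countably many triples $(c,\delta,K)$, so one of them serves for a subfamily $\G$ with $v(\G)>0$. In case (iii) we may also assume that all members of $\G$ have degree at most some $D\geq1$. The conclusions are invariant under affine maps, so we may take $c=0$, $\delta=1$ and $K=\frac12$. The graphs over $[0,1]$ of the members of $\G$ are then pairwise disjoint subsets of~$\F^*$.

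Let $0<\Delta<1$. We call $G,\tilde G\in\G$ {\em $\Delta$-separated} if $\|G(t)-\tilde G(t)\|_\infty\geq\Delta$ for some $t\in[-1,1]$. The endpoints of all hairs in $\G$ which are not $\Delta$-separated from a given $G$ lie in a set of volume $2(2\Delta)^{d-1}\leq2^d\Delta$. Hence every $\G'\subset\G$ contains at least
\begin{equation}\label{sep}
\frac{v(\G')}{2^d\Delta}
\end{equation}
pairwise $\Delta$-separated maps.

Put $\Delta_n:=e^{-\sqrt n/2}$ in case (ii) and $\Delta_n:=e^{-n/(D+1)}$ in case (iii). We claim that if $n$ is large and $G,\tilde G$ are $\Delta_n$-separated, then
\begin{equation}\label{close}
\left|\{t\in[0,1]:\|G(t)-\tilde G(t)\|_\infty\leq e^{-n}\}\right|\leq16\Delta_n,
\end{equation}
where $|\cdot|$ denotes Lebesgue measure. Let $\phi$ be a coordinate of $G-\tilde G$ with $\max_{[-1,1]}|\phi|\geq\Delta_n$. In case (ii), the claim follows from Lemma~\ref{cartan} with $M=1$ and $\eta=\Delta_n$, since $\Delta_n^{5+\sqrt n/2}>e^{-n}$ for large~$n$. In case (iii) we use the Remez inequality~\cite[Theorem~5.1.1]{BoE}. It implies that if $|\phi|\leq r$ on a subset of $[-1,1]$ of measure $\ell>0$, then $\max_{[-1,1]}|\phi|\leq(8/\ell)^Dr$. For $r=e^{-n}$ this gives $\ell\leq8\Delta_n$.

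Let $n_0$ be large, and consider a countable cover of $\F^*$ by non-empty open sets of diameter at most $e^{-n_0}$. Let $N_n$ be the number of these sets with diameter in $(e^{-n-1},e^{-n}]$, and let $U_n$ be their union. Put
$$P_n(G):=\{t\in[0,1]:(G(t),t)\in U_n\},\quad \G_n:=\{G\in\G:|P_n(G)|\geq n^{-2}\}.$$
Since $\sum_{n\geq2}n^{-2}<1$, every $G\in\G$ belongs to some $\G_n$ with $n\geq n_0$. For the same reason, $v(\G_n)\geq n^{-2}v(\G)$ for some $n\geq n_0$. By~\eqref{sep}, this $\G_n$ contains $p:=\lceil\Delta_n^{-1/2}\rceil$ pairwise $\Delta_n$-separated maps $G_1,\dots,G_p$. We remove from $P_n(G_i)$ all $t$ with $\|G_i(t)-G_j(t)\|_\infty\leq e^{-n}$ for some $j\neq i$. By~\eqref{close}, what remains has measure at least $n^{-2}-16\sqrt{\Delta_n}\geq\frac12n^{-2}$. Lemma~\ref{count} now gives
$$N_n\geq\frac{e^n}{2n^2\sqrt{\Delta_n}}.$$
In case (iii) this shows that $\dim\F^*\geq1+1/(2D+2)$. In case (ii) we get
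$$N_n\,h(e^{-n-1})\geq\frac1{2en^2}\exp\left(\tfrac14\sqrt n-(n+1)^{1/3}\right).$$
The right side tends to $\infty$ with~$n$, and thus $\HH^h(\F^*)=\infty$.

It remains to prove the assertion in (ii) for $d=2$. Suppose that $\dim_P\F^*<\beta<2$, and choose $\varepsilon\in(0,1)$ with $(\beta-1)(1+9\varepsilon)<1$. We carry out the above normalization with $R$ so large that the harmonic measure of $[-1,1]$ in $\{|z|<R\}\setminus[-1,1]$ is at least $1-\varepsilon$ for $|z|<12$. Let $\phi$ be the difference of two $\Delta$-separated members of~$\G$. By the two-constants theorem, Lemma~\ref{cartan} applies with $M=\Delta_0^{1-\varepsilon}$. Taking $\eta=1/128$ and noting that $4+\log128<9$, we obtain
\begin{equation}\label{far}
|\phi(t)|>r:=\tfrac12\Delta^{1+9\varepsilon}
\end{equation}
for $t\in[0,1]$ outside a set of measure at most~$\frac18$.

The set $\F^*$ is contained in an increasing union of compact sets of upper box dimension less than~$\beta$. For one of these sets, say~$Y$, there is $\G'\subset\G$ with $v(\G')>0$ such that $\{t\in[0,1]:(G(t),t)\in Y\}$ has measure at least $\frac12$ for all $G\in\G'$. By~\eqref{sep} we can choose $p\geq v(\G')/(4\Delta)$ pairwise $\Delta$-separated functions in~$\G'$. Their graphs are disjoint, so we may number them such that $G_1<\dots<G_p$ on $[0,1]$. If $G_i(t)$ differs by more than $r$ from the values of its neighbors, then it does so from all the others. By~\eqref{far}, Lemma~\ref{count} therefore applies to subsets of $Y$ with $\ell=\frac14$. For small $\Delta$ it yields
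$$\frac{v(\G')}{16\Delta}\leq r\,N(Y,r)\leq r^{1-\beta}\leq2\Delta^{-(\beta-1)(1+9\varepsilon)}.$$
Letting $\Delta\to0$, we reach a contradiction.
\end{proof}

\section{$\beta$-expansions and Nikodym sets}\label{remarks}

If we formally take $a_{k,j}(t)=je^{-t}$ for $j\geq0$ and $t>0$, then $f_k$ acts on the horizontal line at height $t$ as $x\mapsto\beta x\pmod1$, with $\beta=e^t$. It follows from the work of Parry~\cite{P} that a digit sequence which occurs for one base also occurs for all larger bases. Condition (c) and Proposition~\ref{prop1} are the counterpart of this fact. The hairs are disjoint because the sets $T_k(j)$ are half-open. They nevertheless contain their endpoints, because the strict inequalities $g_{\s,k}>0$ hold automatically. The price is that the maps $f_k$ are discontinuous. Our theorems thus strengthen the geometric statement of Theorem~C, but make no assertion about the hairs of entire or quasiregular maps.

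Related phenomena are known from the theory of Kakeya and Nikodym sets. Larman~\cite{La} found pairwise disjoint segments in $\R^3$ whose endpoints form a set of positive measure. Nikodym sets for analytic families of plane curves are studied in~\cite{CCG}. The counting of pairwise overlaps in Section~\ref{lower} is a simple variant of C\'ordoba's argument~\cite{Co} for Kakeya sets.

Keleti~\cite{Ke} proved that if a union of line segments has Hausdorff dimension less than~$2$, then extending the segments to full lines does not increase the dimension. Theorem~\ref{thm2} shows that this fails completely for graphs of entire functions: adding just one point to each curve can turn a set of dimension~$1$ into all of~$\R^d$.

For $d=2$, the set $\F^*$ of Theorem~\ref{thm2} has packing dimension~$2$ by Theorem~\ref{thm3}. We do not know whether, for $d\geq3$, packing dimension~$1$ is possible with hairs that are analytic at their endpoints.

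\begin{thebibliography}{99}
\bibitem{B} W. Bergweiler, Karpi\'nska's paradox in dimension 3, Duke Math. J. 154 (2010), 599--630.
\bibitem{BE} W. Bergweiler and A. Eremenko, Dynamics of a higher dimensional analog of the trigonometric functions, Ann. Acad. Sci. Fenn. Math. 36 (2011), 165--175; arXiv:1002.4159.
\bibitem{BW} W. Bergweiler and J. Wang, Hausdorff measure of hairs without endpoints in the exponential family, Math. Z. 281 (2015), 931--947; arXiv:1502.01961.
\bibitem{BoE} P. Borwein and T. Erd\'elyi, Polynomials and polynomial inequalities, Springer, New York, 1995.
\bibitem{CCG} A. Chang, M. Chen, S. Guo, M. Shen, T. Yang and J. Zahl, On planar Nikodym-type sets, arXiv:2609.39217.
\bibitem{C} P. Comd\"uhr, On the differentiability of hairs for Zorich maps, Ergodic Theory Dynam. Systems 39 (2019), 1824--1842; arXiv:1701.06873.
\bibitem{Co} A. C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, Amer. J. Math. 99 (1977), 1--22.
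\bibitem{DK} R. L. Devaney and M. Krych, Dynamics of $\exp(z)$, Ergodic Theory Dynam. Systems 4 (1984), 35--52.
\bibitem{F} K. Falconer, Fractal geometry, Wiley, Chichester, 1990.
\bibitem{K} B. Karpi\'nska, Hausdorff dimension of the hairs without endpoints for $\lambda\exp z$, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999), 1039--1044.
\bibitem{Ke} T. Keleti, Are lines much bigger than line segments?, Proc. Amer. Math. Soc. 144 (2016), 1535--1541; arXiv:1409.5992.
\bibitem{La} D. G. Larman, A compact set of disjoint line segments in $E^3$ whose end set has positive measure, Mathematika 18 (1971), 112--125.
\bibitem{L} B. Ya. Levin, Distribution of zeros of entire functions, Amer. Math. Soc., Providence, 1980.
\bibitem{Mc} C. McMullen, Area and Hausdorff dimension of Julia sets of entire functions, Trans. Amer. Math. Soc. 300 (1987), 329--342.
\bibitem{P} W. Parry, On the $\beta$-expansions of real numbers, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.
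\bibitem{S} D. Schleicher, The dynamical fine structure of iterated cosine maps and a dimension paradox, Duke Math. J. 136 (2007), 343--356.
\bibitem{V} M. Viana da Silva, The differentiability of the hairs of $\exp(Z)$, Proc. Amer. Math. Soc. 103 (1988), 1179--1184.
\end{thebibliography}
\end{document}
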